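\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\cc}[1][n]{\{0,1\}^{#1}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\Dict}{{\sf Dictator}}
\newcommand{\Maj}{{\sf Majority}}
\newcommand{\Parity}{{\sf XOR}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{claim}[corollary]{Claim}
\newtheorem{remark}[corollary]{Remark}
\newtheorem{question}[corollary]{Question}

\begin{document}

\title{A Simple Lipschitz Bijection from Majority to Dictator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bijection $\psi$ of $\cc$ is a \emph{mapping from $f$ to $g$} when the boolean
functions $f$ and $g$ satisfy $f = g \circ \psi$. Rao and Shinkar used a symmetric
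chain decomposition of the hypercube to construct, for every odd $n$, an
$11$-Lipschitz mapping from $\Maj$ to $\Dict$.

We give a proof of their theorem in a few lines, by observing that
\[
  x \mapsto (\Maj(x),\ x_1+x_2,\ x_2+x_3,\ \dots,\ x_{n-1}+x_n)
\]
is such a mapping, and is $3$-Lipschitz. In a separate argument we show that the
constant $3$ is optimal for every odd $n \geq 5$. Both statements also hold with
$\Parity$ in place of $\Dict$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f,g \colon \cc \to \{0,1\}$. Following Rao and Shinkar~\cite{RS18}, we call
$\psi \colon \cc \to \cc$ a \emph{mapping from $f$ to $g$} if it is bijective and
$g(\psi(x)) = f(x)$ for all $x$. Such a mapping exists whenever $f$ and $g$ have
equally many ones. Requiring it to be Lipschitz gives a way to compare the geometry
of the two functions. This note concerns mappings from $\Maj$, and its results are
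described next.

\subsubsection*{Bijections from $\Maj$ to $\Dict$}

Benjamini, Cohen and Shinkar~\cite{BCS16} found, for odd $n$, a bi-Lipschitz bijection
between $\cc[n-1]$ and the Hamming ball $\Maj^{-1}(1) \subset \cc$. Their paper records
a question of Daniel Varga: is there a bi-Lipschitz bijection of the whole hypercube
that carries the half cube to the ball? Rao and Shinkar noted that a mapping from
$\Dict$ to $\Maj$ always stretches some edge to length at least $n/2$. Their main
theorem~\cite[Theorem~1]{RS18} states that in the opposite direction there is a
$C$-Lipschitz mapping, with $C$ independent of $n$.

Their proof gives $C = 11$ and builds on the method of~\cite{BCS16}. It partitions the
hypercube into the symmetric chains of De~Bruijn, Tengbergen and Kruyswijk~\cite{BTK51},
shows by a case analysis that chains through adjacent points stay close, and moves
points along the chains so that the two halves of the hypercube fit together at the
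middle levels. This construction is also the one quoted in the later work of Johnston
and Scott~\cite{JS21}, and we know of no other proof.

In Section~\ref{sec:maj-to-dict} we prove the theorem directly, with a smaller constant.

\begin{theorem}\label{thm:main}
For every odd $n$, the map $\psi \colon \cc \to \cc$ given by
\begin{equation}\label{eq:psi}
  \psi(x) = (\Maj(x),\ x_1+x_2,\ x_2+x_3,\ \dots,\ x_{n-1}+x_n),
\end{equation}
with addition modulo $2$, is a $3$-Lipschitz bijection from $\Maj$ to $\Dict$.
\end{theorem}

Both ingredients of~\eqref{eq:psi} are familiar. Sums of consecutive bits define the
Gray code and are the standard way to sample $(x,\Parity(x))$ locally (see~\cite{Vi12}),
and they appear in~\cite{RS18} itself, in a mapping from $\Dict$ to $\Parity$.
Complementation, which exchanges the two sides of $\Maj$, underlies the naive bijection
of stretch $n$ discussed in the introduction of~\cite{BCS16}. Our observation is that
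the two fit together: the consecutive sums determine a string up to complementation,
and $\Maj$ supplies the missing bit.

\subsubsection*{The optimal constant for $\Dict$ and for $\Parity$}

By composition, Rao and Shinkar also obtained a Lipschitz mapping from $\Maj$ to
$\Parity$~\cite[Theorem~3]{RS18}. We determine the best constant for both targets.

\begin{theorem}\label{thm:optimal}
Let $n \geq 5$ be odd, and let $g$ be $\Dict$ or $\Parity$. The least $C$ for which
there is a $C$-Lipschitz mapping from $\Maj$ to $g$ is $C = 3$.
\end{theorem}

The proof is in Section~\ref{sec:optimal}. Nothing in that section is needed for
Theorem~\ref{thm:main}.

\subsection{Notation}\label{sec:notation}

For $x \in \cc$ we write $|x|$ for its number of ones and $\bar{x}$ for its bitwise
complement. Bits are added modulo $2$. We set $\Dict(x) = x_1$ and
$\Parity(x) = x_1 + \dots + x_n$, and we let $\Maj(x)$ be $1$ if $|x| > n/2$ and $0$
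otherwise.

The Hamming distance is denoted by $\dist$. Two points at distance $1$ are
\emph{neighbors}, and form an \emph{edge}. A map $\psi$ is \emph{$C$-Lipschitz} if
$\dist(\psi(x),\psi(y)) \leq C \cdot \dist(x,y)$ for all $x,y$. By the triangle
inequality, it suffices to check this on edges.

\section{A Bijection from $\Maj$ to $\Dict$}\label{sec:maj-to-dict}

This section contains the entire proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first bit of $\psi(x)$ is $\Maj(x)$, so $\Dict(\psi(x)) = \Maj(x)$.

Suppose that $\psi(x) = \psi(y)$. Then $x_i + y_i = x_{i+1} + y_{i+1}$ for all $i < n$,
so $y = x$ or $y = \bar{x}$. The latter is impossible, since $\Maj(y) = \Maj(x)$, whereas
$\Maj(\bar{x}) \neq \Maj(x)$ for odd $n$. Thus $\psi$ is injective, and hence a bijection
of $\cc$.

Finally, flipping $x_i$ can change only three output bits, namely $\Maj(x)$,
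$x_{i-1}+x_i$ and $x_i+x_{i+1}$. Therefore $\psi$ is $3$-Lipschitz.
\end{proof}

\begin{remark}
The proof applies unchanged to every $f \colon \cc \to \{0,1\}$ with
$f(\bar{x}) \neq f(x)$ for all $x$. For example, recursive majority also has a
$3$-Lipschitz mapping to $\Dict$.
\end{remark}

\begin{remark}\label{rem:inverse}
The mapping of~\cite{RS18} has a further property that is not part of their theorem:
it is bi-Lipschitz on each of $\Maj^{-1}(0)$ and $\Maj^{-1}(1)$. The
mapping~\eqref{eq:psi} does not have this property. Indeed, for $n \geq 3$ take $x$ with
$|x| = (n+1)/2$ and $x_1 = 1$, and obtain $y$ by flipping all its bits except the first.
Then $\Maj(x) = \Maj(y) = 1$ and $\dist(x,y) = n-1$, but $\psi(x)$ and $\psi(y)$ are
neighbors.
\end{remark}

\section{The Constant $3$ is Optimal}\label{sec:optimal}

Here we prove Theorem~\ref{thm:optimal}. The main step is the lower bound for $\Parity$.

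\begin{proposition}\label{prop:no2}
For odd $n \geq 5$ there is no $2$-Lipschitz mapping from $\Maj$ to $\Parity$.
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $T(z) = (\Parity(z),z_2,\dots,z_n)$, the mapping from $\Dict$ to $\Parity$ noted
in~\cite{RS18}. It is its own inverse, and $\Parity(T(z)) = z_1$. So if $\psi$ is any
mapping from $\Maj$ to $\Dict$, then $T \circ \psi$ is a mapping from $\Maj$ to $\Parity$
that agrees with $\psi$ in the last $n-1$ output bits.

For the mapping $\psi$ in~\eqref{eq:psi}, at most two of these $n-1$ bits change along
an edge. Hence both $\psi$ and $T \circ \psi$ are $3$-Lipschitz, which gives the upper
bounds.

Distances are integers, so a mapping that is $C$-Lipschitz for some $C<3$ is
$2$-Lipschitz. By Proposition~\ref{prop:no2}, it remains to check that if a mapping
$\psi$ from $\Maj$ to $\Dict$ is $2$-Lipschitz, then so is $T \circ \psi$. Consider an
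edge $(x,y)$. If $\Maj(x) \neq \Maj(y)$, then $\psi(x)$ and $\psi(y)$ differ in the first
bit and in at most one other, so their images under $T$ are at distance at most $2$.
If $\Maj(x) = \Maj(y)$, then these images are at distance at most $3$ and have the same
parity, so again their distance is at most $2$.
\end{proof}

We now turn to the proposition. The idea is to find a point whose neighbors are all
images of points of weight $(n+1)/2$, and then to rule out such a point by counting
neighbors.

\begin{proof}[Proof of Proposition~\ref{prop:no2}]
Write $n = 2k+1$ with $k \geq 2$, and let $L_j = \{x \in \cc \colon |x| = j\}$.
Suppose that $\phi$ is a $2$-Lipschitz mapping from $\Maj$ to $\Parity$. By parity,
$\phi$ sends the endpoints of an edge between $L_k$ and $L_{k+1}$ to neighbors, and the
endpoints of any other edge to points at distance exactly $2$.

For $x \in L_{k-1} \cup L_{k+2}$, let $N(x)$ consist of $x$ and its $k+2$ neighbors in
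$L_k \cup L_{k+1}$.

\begin{claim}\label{claim:centers}
For every $x \in L_{k-1} \cup L_{k+2}$ there is a point $c(x)$ adjacent to all points of
$\phi(N(x))$. Moreover:
\begin{enumerate}
\item The points $c(x)$ for $x \in L_{k+2}$ are distinct.
\item If $x \in L_{k+2}$ then $c(x) \notin \phi(L_k)$, and if $x \in L_{k-1}$ then
      $c(x) \notin \phi(L_{k+1})$.
\end{enumerate}
\end{claim}

Assume the claim for the moment, and let $z$ be the complement of $\phi(1^n)$. Since
$\phi(1^n)$ has odd weight and $n$ is odd, $z$ has even weight. Every neighbor of $z$ is
therefore of the form $\phi(u)$ with $|u| \geq k+1$. On the other hand,
\[
  2k = \dist(\phi(u),\phi(1^n)) \leq 2(n-|u|),
\]
which gives $|u| \leq k+1$. Thus
\begin{equation}\label{eq:z}
  \text{all neighbors of $z$ belong to $\phi(L_{k+1})$.}
\end{equation}

Fix one such neighbor $\phi(u)$. It is adjacent to $\phi(y)$ for each of the $k+1$
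neighbors $y \in L_k$ of $u$, and to $c(x)$ for each of the $k$ neighbors
$x \in L_{k+2}$ of $u$. By the claim these $2k+1 = n$ points are distinct. So they are
all the neighbors of $\phi(u)$, and $z$ is one of them.

If $z = c(x)$ with $x \in L_{k+2}$, then $\phi(x)$ is a neighbor of $z$ outside
$\phi(L_{k+1})$. If $z = \phi(y)$ with $y \in L_k$, choose a neighbor $x \in L_{k-1}$ of
$y$. Then $c(x)$ is a neighbor of $z$, and lies outside $\phi(L_{k+1})$ by the second
item of the claim. Both cases contradict~\eqref{eq:z}.
\end{proof}

It remains to prove the claim.

\begin{proof}[Proof of Claim~\ref{claim:centers}]
The $k+3$ points of $\phi(N(x))$ are pairwise at distance $2$. For a pair containing
$\phi(x)$ this was noted above. Any two points of $N(x) \setminus \{x\}$ lie in one of
the levels $L_k, L_{k+1}$ and have a common neighbor in the other, so their images are
distinct points with a common neighbor.

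For each of the other $k+2 \geq 4$ points of $\phi(N(x))$, take the set of two
coordinates in which it differs from $\phi(x)$. These sets are distinct and pairwise
intersecting. A graph whose edges pairwise intersect is a star or a triangle, so the
sets share a coordinate. Flipping this coordinate in $\phi(x)$ gives the required point
$c(x)$.

For the first item, let $x,x' \in L_{k+2}$ be distinct. They have at most one common
neighbor in $L_{k+1}$, so $|N(x) \cup N(x')| \geq 2(k+3)-1 > n$. If $c(x) = c(x')$, this
point would have more than $n$ neighbors.

For the second item, suppose that $c(x) = \phi(y)$, where $y \in L_k \cup L_{k+1}$. The
point $y$ has $k+1$ neighbors in the other one of these two levels, and their images are
adjacent to $\phi(y)$. At most two of these $k+1$ points lie in $N(x)$, because the
distinct points $x$ and $y$ have at most two common neighbors. Hence $c(x)$ has at least
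$(k+3)+(k+1)-2 = n+1$ neighbors, which is impossible.
\end{proof}

\section{Open Problems}

Remark~\ref{rem:inverse} suggests asking whether the optimal constant is compatible with
the additional property of the chain construction.

\begin{question}
Is there, for every odd $n$, a $3$-Lipschitz mapping from $\Maj$ to $\Dict$ whose inverse
is $O(1)$-Lipschitz on each of the half cubes $\Dict^{-1}(0)$ and $\Dict^{-1}(1)$?
\end{question}

\end{document}
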